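\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tls}{\mathcal{T}_{ls}}
\newcommand{\Tqc}{\mathcal{T}_{qc}}
\newcommand{\Mod}{\mathrm{Mod}_{ls}}
\newcommand{\tr}{\operatorname{tr}}

\title[Nielsen realization]{On the Nielsen realization problem for length spectrum Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hyperbolic surface of infinite topological type has a quasiconformal Teichm\"uller space and a length spectrum Teichm\"uller space. By Markovic's extension of Kerckhoff's theorem, a group of mapping classes with a bounded orbit in the first space has a fixed point there. We show that this is false in the second space. Every countable group containing a free group of rank two acts by mapping classes on some length spectrum Teichm\"uller space with orbits of arbitrarily small diameter and with no fixed point. We also obtain a flute surface whose length spectrum Teichm\"uller space is not equivariantly homeomorphic to the quasiconformal Teichm\"uller space of any surface of the first kind. In the positive direction, we prove that a group with a bounded orbit is always realized by isometries of some hyperbolic structure. In the case where the injectivity radius of the basepoint is bounded above, this structure can be found in the length spectrum Teichm\"uller space.
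\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

This paper is about groups acting on Teichm\"uller spaces of surfaces of infinite topological type. The answers depend on whether the surface contains arbitrarily large embedded discs. We begin with the general case.

Let $\Sigma$ be a connected orientable surface of infinite type without boundary. Let $X$ be a hyperbolic structure on $\Sigma$ \emph{of the first kind}, that is, a quotient of $\mathbb{H}^2$ by a Fuchsian group whose limit set is the whole circle. Two spaces are based at $X$. The quasiconformal Teichm\"uller space $\Tqc(X)$ consists of the structures that are quasiconformally equivalent to $X$. The length spectrum Teichm\"uller space $\Tls(X)$, introduced by Liu and Papadopoulos \cite{LP}, consists of those in which the lengths of simple closed geodesics are uniformly comparable with their lengths in $X$. We write $\Mod(X)$ for the group of mapping classes that preserve $\Tls(X)$. Precise definitions are given in \S\ref{s:two}.

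A basic question is how much of the classical theory survives in $\Tls(X)$. Following work of Shiga \cite{Shiga}, Alessandrini, Liu, Papadopoulos and Su \cite[Theorem 1.4]{ALPS} considered surfaces with a pair of pants decomposition whose lengths are bounded above and below. They proved that the two spaces then coincide and that their metrics are locally bi-Lipschitz equivalent. Kinjo \cite{Kinjo} showed that the two topologies agree under a bounded geometry hypothesis. When the lengths of the decomposition are only bounded above, the two spaces can differ, and $\Tls(X)$ was described in Fenchel--Nielsen coordinates in \cite{inclusion,Saric}.

We consider here the Nielsen realization problem. It was solved by Kerckhoff \cite{Kerckhoff} for surfaces of finite type. Afton, Calegari, Chen and Lyman \cite{ACCL} showed that a finite group of mapping classes of a surface of infinite type preserves some hyperbolic structure. The version of the problem that takes the basepoint into account was settled in the quasiconformal setting by Markovic, completing work of Hinkkanen.

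\begin{theorem}[\cite{Hinkkanen,Markovic}]\label{th:Markovic}
Let $X$ be a hyperbolic surface of the first kind. A group of mapping classes with a bounded orbit in $\Tqc(X)$ fixes a point of $\Tqc(X)$.
\end{theorem}

Our main result is that the corresponding statement for the length spectrum is false, however small the orbit is. It is proved at the end of Section \ref{s:orbits}.

\begin{theorem}\label{th:main}
Let $H$ be a countable group containing a free group of rank two. There exist a hyperbolic surface $X$ of the first kind, with no closed geodesic shorter than $1$, and an embedding of $H$ in $\Mod(X)$, such that
\[
\inf_{Y\in\Tls(X)}\ \sup_{h\in H}\ d_{ls}(Y,hY)=0
\]
and $H$ has no fixed point in $\Tls(X)$.
\end{theorem}

The same construction gives a local statement on a surface of genus zero. By a \emph{flute surface} we mean one homeomorphic to the complement of an infinite closed discrete subset of the plane.

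\begin{theorem}\label{th:flute}
There exist a flute surface $X$ of the first kind and subgroups $H_m$ of $\Mod(X)$, $m\geq5$, such that the orbit $H_m\cdot X$ has diameter at most $2/m$ and $H_m$ has no fixed point in $\Tls(X)$.
\end{theorem}

The examples in \cite{Shiga,LP,ALPS,inclusion} show that the inclusion $\Tqc(X)\subset\Tls(X)$ need not be a homeomorphism. Theorems \ref{th:Markovic} and \ref{th:flute} show that this cannot be repaired by choosing another equivariant map, or another surface.

\begin{corollary}\label{cor:main}
Let $X$ be the surface of Theorem \ref{th:flute}.
\begin{enumerate}
\item Let $\Mod(X)$ act by quasiconformal mapping classes on a surface $X'$ of the first kind. Then there is no equivariant homeomorphism from $\Tls(X)$ to $\Tqc(X')$.
\item The topology of $\Tls(X)$ is not induced by any $\Mod(X)$-invariant metric that is complete and $\mathrm{CAT}(0)$, nor by any invariant injective metric.
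\end{enumerate}
\end{corollary}

Two positive results locate the obstruction. The first one, proved in Section \ref{s:convergence}, says that an invariant structure always exists. What can fail is that one exists at finite distance from $X$.

\begin{theorem}\label{th:general}
Let $X$ be of the first kind. A subgroup of $\Mod(X)$ with a bounded orbit in $\Tls(X)$ is realized by isometries of some hyperbolic structure of the first kind on $\Sigma$.
\end{theorem}

The second one, proved in Section \ref{s:bounded}, says that every counterexample contains arbitrarily large embedded discs. It allows arbitrarily short closed geodesics. In particular, it applies to all surfaces without boundary that have an upper-bounded pair of pants decomposition.

\begin{theorem}\label{th:bounded}
Let $X$ be a complete hyperbolic surface whose injectivity radius is bounded above. A subgroup of $\Mod(X)$ with a bounded orbit in $\Tls(X)$ fixes a point of $\Tls(X)$.
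\end{theorem}

The proof of Theorem \ref{th:main} starts from an invariant way of measuring paths in a trivalent tree that no hyperbolic pair of pants can imitate. After a root is chosen, this measurement is realized by edge lengths up to an additive error. Wide collars then make the error negligible for closed curves. The measurement is modelled on the counting functions of Brooks \cite{Brooks}. Using a root to break a symmetry at bounded cost is familiar from uniformly bounded representations of free groups \cite{PS} and from tree approximation \cite{Kerr}. The proof of Theorem \ref{th:bounded} reduces to Theorem \ref{th:Markovic}. It uses the logarithmic scale for twists along short curves that appears in \cite{CR,ALPS,inclusion,Saric}.

We do not know whether a finite, or more generally an amenable, group with a bounded orbit always has a fixed point in $\Tls(X)$. Nor do we settle the question, recorded in \cite{inclusion}, of whether $\Tls(X)$ is always connected.

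\section{The two Teichm\"uller spaces}\label{s:two}

We fix the notation and list the known results that we use. Hyperbolic structures on $\Sigma$ are considered up to isometries homotopic to the identity, and all of them have the same cusps as the basepoint $X$. In \cite{ALPS}, a structure is allowed to be the convex core of a group of the second kind, while other authors require completeness. Our statements and proofs are valid with either convention.

We denote by $l_Y(\gamma)$ the infimum of the lengths in $Y$ of the closed curves homotopic to $\gamma$. Let $\mathcal{S}$ be the set of classes of simple closed curves that bound neither a disc nor a cusp. The \emph{length spectrum distance} is
\[
d_{ls}(Y,Z)=\frac12\sup_{\gamma\in\mathcal{S}}\left|\log\frac{l_Y(\gamma)}{l_Z(\gamma)}\right|.
\]
The \emph{quasiconformal distance} $d_{qc}(Y,Z)$ is half the logarithm of the least dilatation of a homeomorphism $Y\to Z$ homotopic to the identity. The spaces $\Tls(X)$ and $\Tqc(X)$ consist of the structures at finite distance from $X$ for $d_{ls}$ and $d_{qc}$ respectively. Wolpert's inequality says that $d_{ls}\leq d_{qc}$.

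A \emph{mapping class} is a homotopy class of orientation-preserving homeomorphisms of $\Sigma$. It acts on structures by $l_{hY}(h\gamma)=l_Y(\gamma)$, and it fixes $Y$ exactly when it contains an isometry of $Y$. The group $\Mod(X)=\{h : d_{ls}(X,hX)<\infty\}$ acts isometrically on $\Tls(X)$.

Let $\Gamma=\pi_1(\Sigma)$. For a group $H$ of mapping classes, let $\Pi_H\subset\mathrm{Aut}(\Gamma)$ be its preimage, which contains $\Gamma$ as the group of inner automorphisms. If $H$ fixes $Z$, then lifting the isometries extends the holonomy of $Z$ to a faithful representation
\begin{equation}\label{eq:J}
J:\Pi_H\to\mathrm{PSL}_2(\mathbb{R}).
\end{equation}
Its image is discrete, since it normalizes a non-elementary Fuchsian group.

We use the collar lemma and hyperbolic trigonometry as in \cite{Buser}, together with the following facts.
\begin{enumerate}
\item[(F1)] A lift of a homeomorphism between surfaces of the first kind extends to a homeomorphism of the circle at infinity \cite{CC}. Thus $\Pi_H$ acts on the circle.
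\item[(F2)] Homeomorphisms of the circle have an extension to homeomorphisms of $\mathbb{H}^2$ that is natural under isometries. The extension of a quasisymmetric map is bi-Lipschitz, with a constant depending only on the quasisymmetry constant \cite{DE}.
\item[(F3)] A group of orientation-preserving homeomorphisms of the circle that acts properly discontinuously on triples of distinct points is topologically conjugate to a Fuchsian group \cite{Tukia,Gabai,CJ}.
\item[(F4)] A complete metric on a surface with curvature in $[-2,-1/2]$ is $\sqrt2$-bi-Lipschitz to the Poincar\'e metric in its conformal class \cite{Yau}.
\end{enumerate}

\section{On the universal cover of a pair of pants}\label{s:pants}

Throughout this section, $N\geq5$ is a fixed integer, and $C$ denotes constants that depend only on $N$.

Let $A$ be a compact pair of pants, cut into two hexagons by three disjoint arcs which we call \emph{seams}. Its fundamental group $\Lambda$ has a free basis $a,b$ such that $a$, $b$ and $ab$ represent the boundary curves. The hexagons of the universal cover $\widetilde A$ are the vertices of a trivalent planar tree $T$, whose edges are the seams. Each boundary line of $\widetilde A$ runs along a bi-infinite path of $T$ that always turns to the same side. We call such a path a \emph{boundary path}.

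We give a reduced path of three edges the \emph{weight} $N$ if it is contained in a boundary path, and the weight $N^2$ otherwise. For two vertices $u$ and $v$, let $\|u,v\|$ be the sum of the weights of all the three-edge subpaths of $[u,v]$. This quantity is symmetric and $\Lambda$-invariant.

We now choose a root vertex $o$ and assign a length $|x|\in\{N,N^2\}$ to each edge $x$. Consider the reduced path that starts at $o$ and ends with $x$. If it has at least three edges, then $|x|$ is the weight of its last three edges. Otherwise $|x|=N$. Let $d_T$ be the resulting distance on $T$.

\begin{lemma}\label{lem:tree}
For all vertices $u$ and $v$, we have $\big|\,d_T(u,v)-\|u,v\|\,\big|\leq4N^2$.
\end{lemma}

\begin{proof}
Suppose first that $[u,v]=x_1\cdots x_k$ moves away from $o$. For $i\geq3$, the length $|x_i|$ is the weight of $x_{i-2}x_{i-1}x_i$. Hence $0\leq d_T(u,v)-\|u,v\|\leq2N^2$. In general, the vertex of $[u,v]$ nearest to $o$ divides $[u,v]$ into two paths of this type. At most two three-edge subpaths of $[u,v]$ are contained in neither of them.
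\end{proof}

For each vertex $u$, let $P_u$ be the right-angled hyperbolic hexagon in which the seam corresponding to an edge $x$ has length $\exp(-|x|/2)$. Gluing these hexagons along their seams gives a complete simply connected hyperbolic surface $P$ with geodesic boundary.

\begin{lemma}\label{lem:hexagons}
\leavevmode
\begin{enumerate}
\item For $p\in P_u$ and $q\in P_v$, we have
\[
d_T(u,v)-N^2\leq d_P(p,q)\leq(1+3/N)\,d_T(u,v)+C.
\]
\item There is a number $s\geq N$ such that, on each boundary line of $P$, all but at most five sides of hexagons have length exactly $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y,z$ be the edges at a vertex, and let $\xi,\eta,\zeta<1/10$ be the lengths of the corresponding seams. The side joining the first two seams is their common perpendicular, and its length $\sigma$ satisfies
\[
\cosh\sigma=\frac{\cosh\xi\cosh\eta+\cosh\zeta}{\sinh\xi\sinh\eta}.
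\]
It follows that $1\leq\xi\eta\,e^{\sigma}\leq e^2$, that is,
\begin{equation}\label{eq:side}
\frac{|x|+|y|}{2}\leq\sigma\leq\frac{|x|+|y|}{2}+2.
\end{equation}
A path from $p$ to $q$ crosses in order the $k$ seams corresponding to the edges of $[u,v]$. Summing (\ref{eq:side}) gives the lower bound in (1). Travelling alternately along seams and boundary sides gives a path of length at most $d_T(u,v)+3k+C$. Since $k\leq d_T(u,v)/N$, the upper bound follows.

For (2), take a boundary path and start from its vertex nearest to $o$. Let $x_1,x_2,\ldots$ be its edges in one of the two directions. For $k\geq3$, we have $|x_k|=|x_{k+1}|=N$, and the third edge at their common vertex has length $N^2$. Therefore the side between the seams $x_k$ and $x_{k+1}$ has a length $s$ that depends only on $N$. This accounts for all but five vertices of the path.
\end{proof}

We equip $A$ with the hyperbolic metric whose three boundary geodesics have length $2s$, and we take the seams to be the common perpendiculars. All boundary sides of the hexagons of $\widetilde A$ then have length $s$. Let $\rho_0$ be the lifted metric on $\widetilde A$. We use the same letter for a metric and for its distance function.

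\begin{proposition}\label{prop:rho}
There exist a complete hyperbolic metric $\rho$ on $\widetilde A$ with geodesic boundary, inducing the same arc length on $\partial\widetilde A$ as $\rho_0$, and a constant $E\geq1$, with the following properties for all $p,q\in\partial\widetilde A$.
\begin{enumerate}
\item For every $\lambda\in\Lambda$, we have $\rho(\lambda p,\lambda q)\leq(1+3/N)\rho(p,q)+E$.
\item We have $\rho(p,q)\leq E\rho_0(p,q)+E$ and $\rho_0(p,q)\leq E\rho(p,q)+E$.
\item If $\lambda\in\{a,b,ab\}$, then $\rho(p,\lambda^np)\leq4Nn+O(1)$ as $n\to\infty$.
\item If $\lambda=ab^{-1}$ and $L$ is a boundary line, then $\rho(L,\lambda^nL)\geq N^2n-O(1)$ as $n\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a homeomorphism $\widetilde A\to P$ that respects the hexagons. By an isotopy supported in disjoint neighborhoods of the boundary lines, we make it an isometry on each line, keeping the image of one corner of that line unchanged. By Lemma \ref{lem:hexagons}(2), a point of $\partial\widetilde A$ lying in the hexagon $u$ is now sent within distance $C$ of $P_u$. Let $\rho$ be the pull-back of the metric of $P$. If $p$ and $q$ lie in the hexagons $u$ and $v$, then Lemmas \ref{lem:tree} and \ref{lem:hexagons} give
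\begin{equation}\label{eq:rho}
\|u,v\|-C\leq\rho(p,q)\leq(1+3/N)\|u,v\|+C.
\end{equation}

Property (1) follows from (\ref{eq:rho}) and the invariance of $\|u,v\|$. Property (2) holds because $\|u,v\|$ and $\rho_0(p,q)$ are both comparable, up to an additive constant, with the number of edges of $[u,v]$.

Each of $a$, $b$, $ab$ translates a boundary path by two edges. For these elements we therefore have $\|u,\lambda^nu\|=2Nn+O(1)$, which gives (3).

The element $\lambda=ab^{-1}$ is not conjugate to a power of a boundary curve, as one sees in homology. Thus each period of its axis in $T$ contributes a three-edge path of weight $N^2$. In particular, every boundary path has a bounded projection to this axis. A path in $T$ joining the boundary paths of $L$ and $\lambda^nL$ consequently contains $n-O(1)$ periods of the axis, and (4) follows from (\ref{eq:rho}).
\end{proof}

\section{Small orbits and fixed points}\label{s:orbits}

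We now let $N\geq5$ vary, and we write $A_N$, $\Lambda_N$, $s_N$, $\rho_N$ and $E_N$ for the objects of the previous section. We first assemble the pairs of pants $A_N$ into one surface $B$.

Take a pair of pants with one cusp and with boundary lengths $2s_N/M$ and $1$. Consider its cyclic cover of degree $M$ in which the cusp and the first boundary curve each have a connected preimage, while the second curve lifts to $M$ copies of itself. This cover has genus zero, one cusp, one boundary geodesic of length $2s_N$, and $M$ boundary geodesics of length $1$. By the collar lemma, we can choose $M\geq2$ so large that the geodesic of length $2s_N$ has an embedded collar of width $NE_N$.

We take three copies of this cover for each $N$ and arrange all of them in a sequence. We glue each one to the next along a curve of length $1$, and we close the unused curves of length $1$ with twice-punctured discs. The result is a connected complete hyperbolic surface $Q$ with geodesic boundary. The surface $B$ is obtained by gluing each $A_N$ to the three boundary curves of $Q$ of index $N$.

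Let $\overline Q\subset\overline B$ be obtained by filling in all the cusps. Then $\overline Q$ is a plane minus a locally finite family of open discs. It deformation retracts onto the union of its boundary and a tree meeting each boundary curve once. Hence
\[
\pi_1(\overline B)=F*\Lambda_5*\Lambda_6*\cdots,
\]
where $F$ is free of infinite rank.

Let $H$ be a countable group containing a free group of rank two. Choose a surjective homomorphism $\varphi:\pi_1(\overline B)\to H$ that is injective on each $\Lambda_N$, and let $\Sigma\to B$ be the corresponding regular cover. The group $\Gamma=\pi_1(\Sigma)$ has trivial centralizer in the free group $\pi_1(B)$. Thus the deck group $H$ embeds in the mapping class group of $\Sigma$, and $\Pi_H=\pi_1(B)$.

We call a component of the preimage of $A_N$ in $\Sigma$ a \emph{region of index $N$}. It is a universal cover of $A_N$. We choose an identification of each region with $\widetilde A_N$ as a covering space. In these identifications, an element of $H$ maps one region to another by an element of $\Lambda_N$.

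For $m\geq5$, let $X_m$ be the structure on $\Sigma$ given by $\rho_N$ on each region of index $N\geq m$, and by the metric lifted from $B$ elsewhere. The pieces are glued isometrically along geodesics, so $X_m$ is hyperbolic. It is complete, since the pieces are complete and distinct regions are separated by collars of width at least $1$.

The structure $X_m$ is of the first kind. Indeed, $\Gamma\cap\pi_1(Q)$ contains the loops around the cusps, so it is a non-trivial normal subgroup of $\pi_1(Q)$ and has the same limit set. As $Q$ is a union of geodesic pairs of pants, each lift of $Q$ to $\mathbb{H}^2$ lies in the convex hull of the limit set of $\Gamma$. So does each lift of a region, being the convex hull of its boundary lines.

Finally, $X_m$ has no closed geodesic shorter than $1$. A closed geodesic that enters a region, or that crosses one of the curves of length $1$, crosses a collar of width greater than $1$. Any other closed geodesic covers a curve of length $1$ or a non-simple geodesic in a pair of pants, and the latter is longer than $1$.

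\begin{proposition}\label{prop:small}
For every $m\geq5$ and $h\in H$, we have $d_{ls}(X_m,hX_m)\leq2/m$. Moreover, $d_{ls}(X_5,X_m)<\infty$.
\end{proposition}

\begin{proof}
Let $\gamma$ be a closed geodesic of $X_m$, of length $l$. It is not contained in a region, since regions are simply connected. Let $\gamma_1,\ldots,\gamma_k$, with $k\geq0$, be its maximal subarcs in regions of index at least $m$, and let $N_1,\ldots,N_k$ be the indices. After leaving a region, $\gamma$ moves steadily away from its boundary until it has crossed the adjacent collar. These crossings are disjoint subarcs of $\gamma$. Hence $\sum N_iE_{N_i}\leq l$, and
\begin{equation}\label{eq:errors}
\sum_{i=1}^kE_{N_i}\leq\frac lm.
\end{equation}

By Proposition \ref{prop:rho}(1), the arc $h\gamma_i$ is homotopic, with fixed endpoints, to an arc of length at most $(1+3/m)\,\mathrm{length}(\gamma_i)+E_{N_i}$. On the rest of $\gamma$, the map $h$ preserves length. Therefore
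\[
l_{X_m}(h\gamma)\leq(1+4/m)\,l_{X_m}(\gamma).
\]
Applying this to $h^{-1}$ as well, we obtain $d_{ls}(X_m,hX_m)\leq\frac12\log(1+4/m)\leq2/m$.

The structures $X_5$ and $X_m$ differ only on the regions of index $N<m$. We cut a closed geodesic of either structure along these regions and argue in the same way, using Proposition \ref{prop:rho}(2). Its length in the other structure is larger by a factor of at most $1+\max_{N\leq m}E_N$.
\end{proof}

\begin{proposition}\label{prop:nofix}
Let $H'$ be a subgroup of $H$ that contains $\varphi(\Lambda_N)$ for infinitely many $N$. Then $H'$ has no fixed point in $\Tls(X_5)$.
\end{proposition}

\begin{proof}
Write $X=X_5$. Suppose that $H'$ fixes $Z$, and that $K^{-1}l_X\leq l_Z\leq Kl_X$ on $\mathcal{S}$. Let $J$ be the representation (\ref{eq:J}) of $\Pi_{H'}\subset\pi_1(B)$. Fix $N$ such that $\Lambda_N\subset\Pi_{H'}$, and let $t(\lambda)$ be the translation length of $J(\lambda)$ for $\lambda\in\Lambda_N$. We shall recover $t(\lambda)$ from the lengths of simple closed curves on $\Sigma$.

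Consider the region preserved by $\varphi(\Lambda_N)$, with the basis $a,b$ of $\Lambda_N$ given by its identification with $\widetilde A_N$. Choose a point $p$ on one of its boundary lines $L$. Choose an embedded ray $r$ from $p$ to a cusp that meets the regions only at $p$, and let $\beta\in\Gamma$ be the loop that follows $r$ and goes once around this cusp.

Let $\lambda\in\Lambda_N$ be non-trivial, and put $h=\varphi(\lambda)$. Since $H$ acts properly discontinuously on the cover of $\overline B$, the rays $r$ and $h^nr$ are disjoint and end at different cusps when $n$ is large. We join them by an embedded arc from $p$ to $\lambda^np$ in the region. The boundary of a neighborhood of the resulting arc and of its two cusps is a curve $\gamma_n\in\mathcal{S}$, represented by
\[
\beta\,\lambda^n\beta\lambda^{-n}\in\Gamma.
\]

We claim that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}\frac{l_Z(\gamma_n)}{2n}=t(\lambda).
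\end{equation}
If $J(\lambda)$ is parabolic, then the trace of $J(\gamma_n)$ is a polynomial in $n$, and both sides vanish. Otherwise $J(\lambda)$ is hyperbolic, and we may assume that it is diagonal. Writing $J(\beta)=\left(\begin{smallmatrix}x&y\\z&w\end{smallmatrix}\right)$, we find
\[
\tr J(\gamma_n)=x^2+w^2+2yz\cosh(nt(\lambda)).
\]
Here $yz\neq0$, because a parabolic and a hyperbolic element of a discrete group have no common fixed point. This proves (\ref{eq:limit}).

Next we estimate $l_X(\gamma_n)$. The map $h^n$ is an isometry of the complement of the regions, so
\[
l_X(\gamma_n)\leq2\rho_N(p,\lambda^np)+O(1).
\]
Together with (\ref{eq:limit}) and Proposition \ref{prop:rho}(3), this gives
\begin{equation}\label{eq:upper}
t(a),\ t(b),\ t(ab)\leq4KN.
\end{equation}
Now let $\lambda=ab^{-1}$. A lift of $\gamma_n$ to $\mathbb{H}^2$ alternately crosses lifts of the region and lifts of $Q$. It always leaves such a piece through a line different from the one through which it entered. For the region this is because $\lambda^nL\neq L$, and for $Q$ it is because the parabolic element $\beta$ preserves no geodesic. The axis of $\gamma_n$ therefore crosses the same lines, and $l_X(\gamma_n)\geq2\rho_N(L,\lambda^nL)$. By (\ref{eq:limit}) and Proposition \ref{prop:rho}(4),
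\begin{equation}\label{eq:lower}
t(ab^{-1})\geq N^2/K.
\end{equation}

On the other hand, the identity $\tr UV^{-1}=\tr U\tr V-\tr UV$ in $\mathrm{SL}_2(\mathbb{R})$ and (\ref{eq:upper}) give
\[
e^{t(ab^{-1})/2}\leq4e^{(t(a)+t(b))/2}+2e^{t(ab)/2}\leq6e^{4KN}.
\]
Comparing with (\ref{eq:lower}), we get $N^2/K\leq8KN+2\log6$. This is false for large $N$.
\end{proof}

We can now prove the results announced in the introduction.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $X=X_5$. By Proposition \ref{prop:small}, $H$ is contained in $\Mod(X)$, and the points $X_m\in\Tls(X)$ have orbits of diameter at most $2/m$. By Proposition \ref{prop:nofix}, there is no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flute}]
Take $H=\pi_1(\overline B)$ and let $\varphi$ be the identity. Then $\Sigma$ is the universal cover of $\overline B$ with the preimages of the cusps removed, so it is a flute surface. Let $G_N$ be the kernel of the retraction $H\to\Lambda_N$ that kills the other free factors. It permutes the regions of index $N$ simply transitively. We may therefore choose their identifications with $\widetilde A_N$ so that $G_N$ acts on their union by isometries of $X=X_5$.

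Let $H_m=\Lambda_m*\Lambda_{m+1}*\cdots$. This group is contained in $G_N$ for every $N<m$, so it acts isometrically on $X$ outside the regions of index at least $m$. The proof of Proposition \ref{prop:small} then gives $d_{ls}(X,hX)\leq2/m$ for all $h\in H_m$. By Proposition \ref{prop:nofix}, $H_m$ has no fixed point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For large $m$, an equivariant homeomorphism as in (1) would send $H_m\cdot X$ to a bounded orbit in $\Tqc(X')$. Theorem \ref{th:Markovic} would give a fixed point of $H_m$ there, and hence one in $\Tls(X)$.

Likewise, $H_m\cdot X$ would be bounded in a metric as in (2). A group of isometries with a bounded orbit has a fixed point in a complete $\mathrm{CAT}(0)$ space \cite[II.2.8]{BH}, and also in an injective space \cite[Proposition 1.2]{Lang}.
\end{proof}

\section{Bounded orbits and convergence groups}\label{s:convergence}

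In this section, $X$ is any structure of the first kind, and $H$ is a group of mapping classes with a bounded orbit. Thus there is a constant $K\geq1$ such that
\begin{equation}\label{eq:K}
K^{-1}l_X(\gamma)\leq l_X(h\gamma)\leq Kl_X(\gamma)\qquad(h\in H,\ \gamma\in\mathcal{S}).
\end{equation}
A \emph{system} is a finite family of at least two simple closed geodesics with connected union. It fills a subsurface of finite type. Its image under a mapping class, made geodesic, is again a system.

\begin{lemma}\label{lem:proper}
For every system $\mathcal{C}$, there are only finitely many $h\in H$ such that $h\mathcal{C}$ meets $\mathcal{C}$.
\end{lemma}

\begin{proof}
By (\ref{eq:K}), these systems $h\mathcal{C}$ have bounded total length. Being connected, they lie in a fixed compact set, so there are finitely many of them. It remains to show that the stabilizer of $\mathcal{C}$ in $H$ is finite.

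Let $S$ be the subsurface filled by $\mathcal{C}$. A subgroup of finite index in the stabilizer acts on $\pi_1(S)$ by inner automorphisms. Let $h$ be in this subgroup, and let $x\in\Pi_H$ be its lift that is the identity on $\pi_1(S)$. Take any system $\mathcal{C}'\supset\mathcal{C}$. All the systems $h^n\mathcal{C}'$ contain $\mathcal{C}$, so there are finitely many of them. They fill an $h$-invariant subsurface $S'$ of finite type, on which $h$ has finite order. Hence $h$ is realized by an isometry of some hyperbolic metric on $S'$ \cite{Kerckhoff}. The lift of this isometry corresponding to $x$ commutes with the non-elementary group $\pi_1(S)$, so it is the identity. Thus $x$ is the identity on $\pi_1(S')$. These subgroups exhaust $\Gamma$, and so $h$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
We show that $\Pi_H$ acts properly discontinuously on triples. Let $\mathcal{K}$ be a compact set of triples of distinct points of the circle. Since $X$ is of the first kind, the limit sets of an exhausting sequence of subsurfaces become dense in the circle. We can therefore find a system $\mathcal{C}$ and a connected finite union $\mathcal{L}$ of lifts of its curves such that, for every $t\in\mathcal{K}$, each of the three open arcs determined by $t$ contains an endpoint of $\mathcal{L}$.

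Suppose that $x\in\Pi_H$ and that both $t$ and $xt$ belong to $\mathcal{K}$. Then the connected sets $\mathcal{L}$ and $x\mathcal{L}$ both have endpoints in each of the three arcs determined by $xt$, so they meet. By Lemma \ref{lem:proper}, the image of $x$ in $H$ lies in a finite set. Since $\Gamma$ acts properly discontinuously on triples, there are only finitely many such $x$.

By (F3), a homeomorphism of the circle conjugates $\Pi_H$ to a Fuchsian group. Its extension (F2) defines a hyperbolic structure of the first kind on $\Sigma$, on which $H=\Pi_H/\Gamma$ acts by isometries.
\end{proof}

\section{The case of surfaces with bounded injectivity radius}\label{s:bounded}

In this section, $X$ is complete and its injectivity radius is at most $R$ at every point. This implies that $X$ is of the first kind. The group $H$ satisfies (\ref{eq:K}). Unless we say otherwise, $C$ denotes constants that depend only on $R$ and $K$.

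We first note that simple curves give some control over all closed curves.

\begin{lemma}\label{lem:skein}
Suppose that $l_Z\leq K'l_Y$ on $\mathcal{S}$. If $\gamma$ is a closed curve with $l_Y(\gamma)\leq L$, then $l_Z(\gamma)$ is bounded in terms of $K'$ and $L$.
\end{lemma}

\begin{proof}
This is clear for powers of simple curves. Non-simple closed geodesics are longer than $1$, so we may assume that $\gamma$ is a primitive geodesic of $Y$. After a small perturbation, it has $k$ transverse double points, where $k$ is bounded in terms of $L$ \cite{Basmajian}. Apply the identity $\tr UV+\tr UV^{-1}=\tr U\tr V$ at each double point. This expresses the trace of $\gamma$ in $Z$ as a sum of $2^k$ terms. Up to sign, each term is a product of the traces of at most $k+1$ simple curves whose total length in $Y$ is at most $L$. Hence $e^{l_Z(\gamma)/2}\leq2^{2k+1}e^{K'L/2}$.
\end{proof}

Fix a small universal constant $\epsilon_0$. A simple closed geodesic $\alpha$ of length $l\leq\epsilon_0$ has a collar $U_\alpha$ whose boundary circles have length $1$, with metric
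\[
dr^2+l^2\cosh^2r\,d\theta^2,\qquad\theta\in\mathbb{R}/\mathbb{Z}.
\]
These collars are disjoint. The half-width of $U_\alpha$ lies between $\log(1/l)$ and $\log(2/l)$, and its modulus is comparable with $1/l$.

Let $\tau$ be a multi-twist consisting of $n_\alpha$ Dehn twists along each of these curves. We call $\tau$ \emph{$c$-admissible} if
\[
|n_\alpha|\,l_X(\alpha)\leq c\log(1/l_X(\alpha))\quad\text{for all }\alpha.
\]
Each intersection of a closed geodesic $\gamma$ with $\alpha$ lies on a subarc that crosses $U_\alpha$. As in \cite[\S4]{ALPS}, it follows that
\begin{equation}\label{eq:admissible}
l_X(\tau^{\pm1}\gamma)\leq(1+c)\,l_X(\gamma).
\end{equation}

\begin{proposition}\label{prop:factor}
There is a positive $\epsilon\leq\epsilon_0/K$ such that every $h\in H$ can be written as $h=q\tau$, where $\tau$ is a $C$-admissible multi-twist along the curves of length at most $\epsilon$, and $q$ has a $C$-bi-Lipschitz representative.
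\end{proposition}

\begin{proof}
Let $\alpha$ have length $l\leq\epsilon$, and put $l'=l_X(h\alpha)$ and $\kappa=l'/l$. We use upper half-plane coordinates in which $\alpha$ and $h\alpha$ lift to the imaginary axis. The boundary map of $h$ has the form $\pm e^s\mapsto\pm e^{\phi_\pm(s)}$. The functions $\phi_\pm$ are increasing and satisfy $\phi_\pm(s+l)=\phi_\pm(s)+l'$, so
\begin{equation}\label{eq:affine}
|\phi_\pm(s)-\phi_\pm(0)-\kappa s|\leq l'.
\end{equation}
The number $t_\alpha(h)=\phi_+(0)-\phi_-(0)$ is thus independent of the coordinates up to $O(l')$. We first show that $|t_\alpha(h)|\leq C\log(1/l)$.

On a geodesic perpendicular to the axis, take the two points that the generator of $\langle\alpha\rangle$ moves by $2R+1$. Each of them is moved by at most $2R$ by an element outside $\langle\alpha\rangle$. Their projections to $X$ are within distance $C$ of $\partial U_\alpha$, so the two resulting loops miss $\alpha$ if $\epsilon$ is small. Joining these loops by the perpendicular gives a closed curve of length at most $C\log(1/l)$ that crosses $\alpha$ essentially.

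Let $\gamma$ be a shortest closed geodesic crossing $\alpha$. It is simple. Indeed, a double point would give $\gamma=uv$ with $u$, $v$ and $uv^{-1}$ all shorter than $\gamma$. These three elements would have fixed points in the tree dual to $\alpha$, so $u$ and $v$ would have a common fixed point, and $\gamma$ would not cross $\alpha$.

A geodesic with endpoints $e^{s_+}$ and $-e^{s_-}$ stays within distance $1$ of the imaginary axis for a length of at least $|s_+-s_-|$. For a lift of $\gamma$, this is less than one period. Applying this to $\gamma$ and to $h\gamma$, we obtain
\[
|s_+-s_-|\leq l_X(\gamma),\qquad|\phi_+(s_+)-\phi_-(s_-)|\leq Kl_X(\gamma).
\]
By (\ref{eq:affine}), this proves the bound on $t_\alpha(h)$.

A multi-twist $\tau$ has a lift that is trivial on the complementary piece on one side of the axis, and that agrees with $\alpha^{\pm n_\alpha}$ on the piece on the other side. By (\ref{eq:affine}), we get $t_\alpha(h\tau^{-1})=t_\alpha(h)\pm n_\alpha l'+O(l')$. We can therefore choose a $C$-admissible $\tau$ such that $q=h\tau^{-1}$ satisfies $|t_\alpha(q)|\leq C$ for all $\alpha$ of length at most $\epsilon$. By (\ref{eq:admissible}), $q$ changes the lengths of simple curves by a factor of at most $C$.

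By (F2), it suffices to show that the boundary maps of these classes $q$ are uniformly quasisymmetric. Let $f_n$ be a sequence of such maps, and let $p_n\in\mathbb{H}^2$. We move $p_n$ into a fixed compact set by an isometry of the source. We must show that, after composing with isometries of the target, a subsequence of $f_n$ converges to a homeomorphism. Passing to a subsequence, we are in one of two cases.

\smallskip
\noindent\textbf{Case I:} the injectivity radius at $p_n$ tends to zero.

If $p_n$ lies in a cusp, we choose coordinates in which $f_n(x+1)=f_n(x)+1$ and $f_n(0)=0$. Then $|f_n(x)-x|\leq1$, and the height of $p_n$ tends to infinity. The rescaled maps converge to the identity.

Otherwise $p_n$ lies in the collar of a curve of length $l_n$. By symmetry, we may assume that $p_n=e^{i\theta_n}$ with $\theta_n\leq\pi/2$ and $l_n/\theta_n\to0$. We normalize by $\phi_+(0)=0$, and we may assume that the corresponding numbers $\kappa$ and $t_\alpha$ converge, say to $\kappa$ and $t$. If $\theta_n$ stays away from $0$, then by (\ref{eq:affine}) the limit of $f_n$ is $x^\kappa$ for $x>0$ and $-e^{-t}|x|^\kappa$ for $x<0$. If $\theta_n\to0$, then $(f_n(1+\theta_nx)-1)/\theta_n$ converges to $\kappa x$.

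\smallskip
\noindent\textbf{Case II:} the injectivity radius at $p_n$ is bounded below.

We move $p_n$ to a fixed point $o$. Then $f_n$ induces an isomorphism $\psi_n:\Gamma_n\to\Gamma_n'$ between two groups uniformizing $X$. A subsequence of $\Gamma_n$ converges geometrically to a torsion-free Fuchsian group $\Gamma_\infty$. Its quotient has injectivity radius at most $R$, so it is of the first kind. Each $g\in\Gamma_\infty$ is the limit of elements $g_n\in\Gamma_n$, which are unique for large $n$. By Lemma \ref{lem:skein}, the traces of $\psi_n(g_n)$ are bounded.

Choose hyperbolic elements $u,v\in\Gamma_\infty$ with crossing axes. The axes of $\psi_n(u_n)$ and $\psi_n(v_n)$ also cross, and we normalize the target so that they cross at $o$. These two elements do not commute, and they move $o$ by a bounded amount. By the Margulis lemma, the injectivity radius of $\Gamma_n'$ at $o$ is bounded below. We may thus assume that $\Gamma_n'$ converges to a group $\Gamma_\infty'$ of the first kind, and that $\psi_n(u_n)$ and $\psi_n(v_n)$ converge to non-commuting elements $u'$ and $v'$.

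The matrices $1,u',v',u'v'$ span the space of $2\times2$ matrices. The trace bounds for $g$, $gu$, $gv$ and $guv$ therefore show that $\psi_n(g_n)$ is bounded. The same argument applies to $\psi_n^{-1}$. Along a subsequence, $\psi_n$ consequently converges to an isomorphism $\psi:\Gamma_\infty\to\Gamma_\infty'$.

For $g\neq1$, let $g^+$ be its attracting or unique fixed point. Any limit of the graphs of the monotone maps $f_n$ contains all the pairs $(g^+,\psi(g)^+)$. If this limit collapsed an arc, we could find non-commuting $g,k\in\Gamma_\infty$ with $\psi(g)^+=\psi(k)^+$. Then $\psi(g)$ and $\psi(k)$ would commute, which is absurd. The same holds with source and target exchanged, so the limit is a homeomorphism.
\end{proof}

To make the admissible twists quasiconformal, we shall lengthen the collars. Given a family $\mathcal{A}$ of curves of length at most $\epsilon_0$ and positive numbers $l'_\alpha\leq\epsilon_0$, we \emph{resize} the surface by replacing each $U_\alpha$ with the collar of core length $l'_\alpha$ and boundary length $1$. The coordinate $\theta$ is kept, and this determines the marking. The curvatures of the two boundary circles being glued differ by at most $\epsilon_0^2$. We smooth the metric with a fixed cut-off function of the distance to the boundary, within distance $1$ of it.

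If $\epsilon_0$ is small, the new metric is complete and has curvature in $[-2,-1/2]$, so (F4) applies. An isometry that preserves $\mathcal{A}$ and the numbers $l'_\alpha$ induces an isometry of the resized surface. A resized collar can be resized again, by discarding it and inserting another one.

\begin{lemma}\label{lem:resize}
Let $f:Y_1\to Y_2$ be an $L$-bi-Lipschitz homeomorphism between complete surfaces, each of which is hyperbolic or resized. Suppose that the curves of a family $\mathcal{A}$ have collars as above in $Y_1$, with core lengths $l_\alpha$, and that their images have such collars in $Y_2$. Resize corresponding collars to the same lengths $l'_\alpha$, where
\[
l_\alpha^2/L\leq l'_\alpha\leq L\,l_\alpha^{1/2},
\]
and call the results $Y_1'$ and $Y_2'$. Then there is a multi-twist $\tau$ along $\mathcal{A}$, with $|n_\alpha|\leq C/l_\alpha$, such that $f\tau:Y_1'\to Y_2'$ is homotopic to a $C$-quasiconformal map. Here $C$ depends only on $L$.
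\end{lemma}

\begin{proof}
If one of $l_\alpha$ and $l'_\alpha$ is bounded below in terms of $L$, then so is the other. Resizing is then a $C$-bi-Lipschitz change, and we leave $f$ alone. We may thus assume that both numbers are as small as we need.

Let $U_i(\delta)$ be the part of the collar in $Y_i$ where the circles have length at most $\delta$. Put $\delta=1/(100L)$ and $\delta'=\delta/(10L)$. Since $f$ changes the injectivity radius by a factor of at most $L$, we have
\[
U_2(2\delta')\subset f(U_1(\delta))\subset U_2(1/10).
\]
Let $V_2=U_2(\delta')$, and let $V_1$ be $U_1(\delta)$ with an annulus of modulus $1$ removed at each end. Each component of $f(U_1(\delta))\setminus V_2$ is an annulus of bounded diameter. Its boundary consists of a round circle and an $L$-bi-Lipschitz image of one, at a definite distance from each other. By the extension theorem for quasicircles \cite[II.8]{LV}, it is the image of the corresponding annulus of modulus $1$ under a $C$-quasiconformal map that equals $f$ on one boundary circle and has constant speed on the other. We replace $f$ by these maps. On $V_1$, we replace it by the map onto $V_2$ that is affine in conformal flat coordinates and gives the same homotopy class.

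This affine map makes at most $C/l_\alpha$ turns. Indeed, by the comparison of injectivity radii, the image under $f$ of a radial segment has angular speed at most $C/(l_\alpha\cosh r)$, and the two end annuli contribute a bounded number of turns. After composing with at most $C/l_\alpha$ Dehn twists, we may assume that the affine map makes less than one turn.

Outside $V_i$, resizing is a $C$-bi-Lipschitz change that preserves $\theta$. It replaces $V_1$ and $V_2$ with cylinders whose moduli are both comparable with $1/l'_\alpha$. The affine map between these cylinders is $C$-quasiconformal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
Let $\mathcal{A}$ be the union of the $H$-orbits of the curves of length at most $\epsilon$. All its curves have length at most $\epsilon_0$. The numbers
\[
l_0(\alpha)=\inf_{h\in H}l_X(h\alpha),\qquad l^*(\alpha)=\frac{l_0(\alpha)}{\log(1/l_0(\alpha))}
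\]
are $H$-invariant, and $l_X(\alpha)/K\leq l_0(\alpha)\leq l_X(\alpha)$. Let $X^*$ be obtained by resizing $X$ to the lengths $l^*$. Its injectivity radius is bounded above, so by (F4) it is conformally of the first kind.

Let $h=q\tau$ be as in Proposition \ref{prop:factor}. The class $q$ permutes $\mathcal{A}$ in the same way as $h$. By Lemma \ref{lem:resize} applied to $q$, the class $h$ is the product of a $C$-quasiconformal class of $X^*$ and a multi-twist with $|n_\alpha|\leq C/l^*(\alpha)$. The collars of $X^*$ have moduli comparable with $1/l^*(\alpha)$, so this multi-twist is also $C$-quasiconformal. Thus $H$ has a bounded orbit in $\Tqc(X^*)$. By Theorem \ref{th:Markovic}, it fixes a hyperbolic structure $W$ in that space. By (F2) and (F4), there is a bi-Lipschitz map $X^*\to W$ homotopic to the identity. From now on, the constants may depend on this map.

Let $\mathcal{A}'\subset\mathcal{A}$ be the $H$-invariant family of curves with $l_W(\alpha)\leq\epsilon_0$. On the remaining curves, $l^*$ is bounded below. Resize $X^*$ and $W$ along $\mathcal{A}'$ to the lengths $l_0$. The first resulting surface is bi-Lipschitz to $X$. The second is $H$-invariant, and so is the Poincar\'e metric $Z$ in its conformal class.

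By Lemma \ref{lem:resize}, there is a quasiconformal map $X\to Z$ homotopic to a multi-twist $\tau$ with $|n_\alpha|\leq C/l^*(\alpha)$. By the definition of $l^*$, this multi-twist is admissible. Wolpert's inequality shows that $l_Z(\tau\gamma)$ is uniformly comparable with $l_X(\gamma)$, and (\ref{eq:admissible}) shows that the latter is uniformly comparable with $l_X(\tau\gamma)$. Hence the fixed point $Z$ belongs to $\Tls(X)$.
\end{proof}

\end{document}
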